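\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\title[A short proof of the bound on solutions of quadratic equations]{A short proof of the polynomial bound on solutions of quadratic equations in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator\Var{Var}

\let\al\alpha
\let\be\beta
\let\de\delta
\let\ep\varepsilon

\renewcommand\theenumi{\roman{enumi}}

\begin{document}

\begin{abstract}
We give a short self-contained proof, with smaller constants, of the Lysenok--Myasnikov bound on the length of a shortest solution of a quadratic equation in a free group. It uses neither surfaces nor van Kampen diagrams.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $F_A$ be the free group with basis $A$ and let $X$ be a countably infinite set of {\em variables}. A word $Q$ over $(A\cup X)^{\pm1}$ is {\em quadratic} if each of its variables has exactly two occurrences in it. It is {\em orientable} if these two occurrences always have opposite exponents, and {\em non-orientable} otherwise. We write $\Var(Q)$ for the set of variables of $Q$, $n(Q)$ for their number, and $c(Q)$ for the number of letters of $Q$ lying in $A^{\pm1}$, that is, for the total length of its coefficients. A {\em solution} of the equation $Q=1$ is a homomorphism $\al\colon F_{A\cup\Var(Q)}\to F_A$ which fixes $A$ and satisfies $Q^\al=1$.

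Put $[x,y]=x^{-1}y^{-1}xy$. For $0\le k\le g$ with $g-k$ even, let
$$
  S_{k,g}(x_1,\dots,x_g)=x_1^2\dots x_k^2\,[x_{k+1},x_{k+2}]\dots[x_{g-1},x_g].
$$
A word of the form
$$
  S_{k,g}(x_1,\dots,x_g)\,c_1\,z_2^{-1}c_2z_2\dots z_m^{-1}c_mz_m \qquad (m\ge1,\ c_j\in F_A)
$$
is called {\em standard orientable} if $k=0$ and {\em semi-standard non-orientable} if $k>0$. We allow trivial $c_j$, so coefficient-free words are included.

Solvability of quadratic equations in $F_A$ is decidable by a theorem of Comerford and Edmunds \cite{CE}, and the problem is NP-complete by a theorem of Kharlampovich, Lysenok, Myasnikov and Touikan \cite{KLMT}. Lysenok and Myasnikov \cite{LM} showed that a solvable equation has a solution of polynomial length. Their bound was later applied to hyperbolic groups in \cite{KMTV}. For standard equations, Kharlampovich and Vdovina \cite{KV} obtained the bounds $2c(Q)$ in the orientable case and $12c(Q)^4$ in the non-orientable case, using the structure of Wicks forms and a theorem of Ol'shanskii \cite{Ol}.

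Our purpose is to give an elementary proof of the main theorem of \cite{LM}, in the following form.

\begin{theorem} \label{thm:main}
Every quadratic equation $Q=1$ solvable in $F_A$ has a solution $\al$ such that, for all $x\in\Var(Q)$,
$$
  |x^\al|\le
  \begin{cases}
    10\,n(Q)\,c(Q) & \text{if $Q$ is orientable},\\
    50\,n(Q)^2c(Q) & \text{if $Q$ is non-orientable}.
  \end{cases}
$$
For words of the special forms above, $\al$ can be chosen so that
$$
  |x^\al|\le
  \begin{cases}
    2\,c(Q) & \text{if $Q$ is standard orientable},\\
    12\,n(Q)\,c(Q) & \text{if $Q$ is semi-standard non-orientable}.
  \end{cases}
$$
\end{theorem}

This is \cite[Theorem 1.1]{LM} with $10,50,2,12$ in place of the constants $40,150,8,36$. The companion result of \cite{LM} on parametric solutions is not treated here.

Apart from a rank count in Section \ref{sec:genus}, the proof has two ingredients. In Section \ref{sec:cut} we reduce a quadratic word to normal form by the classical cut-and-paste identities \cite{Br}. It is easy to see that the new generators are short words in the old ones. This is used in \cite[Proposition 3.9]{LM} and \cite{KV}; see also \cite{BIF}. The difficulty is to bound the old generators in terms of the new ones, since repeated substitution seems to give exponential growth. In \cite[Propositions 3.3 and 3.5]{LM} it is overcome by constructing a second reduction, which works with the vertices of the associated surface and with a dual word; a similar bound for curves on surfaces appears in \cite{LPVV}. We observe that the classical reduction already satisfies the required bound. To see this, one should follow the {\em prefixes} of the word instead of its variables.

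In Section \ref{sec:elim} we turn an arbitrary solution of a standard or semi-standard equation into a relation of length at most $2c(Q)$, by choosing a relation with the fewest variables. Pairing the letters which cancel is an old device \cite{Wi,Cu}, and our substitution is akin to one in the proof of \cite[Proposition 4.6]{LM}. Here, however, the coefficients stay inside the word as single letters. They can then be pulled out by conjugation in any order, as in the proof of \cite[Theorem 2]{KV}, and the unfolding of diagrams in \cite[Section 5]{LM} becomes unnecessary.

Section \ref{sec:bound} puts the two ingredients together. In the non-orientable case we also use a known identity which inverts a factor by passing a square through it (see \cite[Lemma 3.14]{LM} and \cite{KV}). No result of the papers cited is assumed.

\section{Quadratic words and genus} \label{sec:genus}

Words need not be freely reduced. We write $\equiv$ for letter-by-letter equality of words and $=$ for equality in a free group. The length of a word, or the reduced length of a group element, is denoted by $|\cdot|$.

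The only fact about genus that we need is the following well-known one. We prove it by the usual argument with the Magnus expansion \cite[Chapter 5]{MKS}.

\begin{lemma} \label{lm:genus}
Let $u_1,\dots,u_{g'}$ be distinct members of a basis of a free group $F$. Suppose that $S_{k',g'}(u_1,\dots,u_{g'})$ is a product, in some order, of $k$ squares and $(g-k)/2$ commutators in $F$. Then $g'\le g$. If $k=0$ then $k'=0$, and if $k'=0<k$ then $g'<g$.
\end{lemma}

\begin{proof}
Let $V=F/F^2[F,F]$, a vector space over $\mathbb F_2$, and let $\bar w\in V$ be the image of $w\in F$. Map $F$ to the units of the truncated tensor algebra $\mathbb F_2\oplus V\oplus(V\otimes V)$ by sending each basis element $u$ to $1+\bar u$. Every $w$ goes to $1+\bar w$ plus a term of degree two, and therefore
$$
  w^2\mapsto 1+\bar w\otimes\bar w,\qquad [v,w]\mapsto 1+\bar v\otimes\bar w+\bar w\otimes\bar v .
$$
When such elements are multiplied, their terms of degree two are added. So $S_{k',g'}(u_1,\dots,u_{g'})$ goes to $1+\tau$, where the matrix of $\tau\in V\otimes V$ consists of diagonal blocks $(1)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and has rank $g'$.

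Let $v_1^2,\dots,v_k^2$ and $[v_{k+1},v_{k+2}],\dots,[v_{g-1},v_g]$ be the factors of the other product, and let $U$ be the span of $\bar v_1,\dots,\bar v_g$. Then $\tau\in U\otimes U$, whence $g'\le\dim U\le g$.

Finally, $2(u_1+\dots+u_{k'})=2(v_1+\dots+v_k)$ in the free abelian group $F/[F,F]$, so
$$
  \bar u_1+\dots+\bar u_{k'}=\bar v_1+\dots+\bar v_k .
$$
If $k=0$ this forces $k'=0$. If $k'=0<k$ it is a nontrivial relation among the $\bar v_i$, and then $\dim U<g$.
\end{proof}

\section{Cutting and pasting quadratic words} \label{sec:cut}

The next proposition gives a change of basis which is short in both directions.

\begin{proposition} \label{prop:cut}
Let $Q$ be a quadratic word and let $n=n(Q)$. There are elements $u_1,\dots,u_n$ which together with $A$ form a basis of $F_{A\cup\Var(Q)}$, and elements $d_1,\dots,d_m\in F_A$ of total length at most $c(Q)$, such that
\begin{equation} \label{eq:normal}
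  Q=S_{k,g}(u_1,\dots,u_g)\;u_{g+1}^{-1}d_1u_{g+1}\dots u_n^{-1}d_{m-1}u_n\;d_m .
\end{equation}
Here $n=g+m-1$, and $k=0$ if and only if $Q$ is orientable. Moreover:
\begin{enumerate}
\item each $u_i$ has length at most $2|Q|$ in the basis $A\cup\Var(Q)$;
\item each prefix of $Q$ is equal to a word in the new basis with at most two occurrences of each $u_i$ and at most $c(Q)$ letters from $A^{\pm1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$. If $n=0$, take $m=1$ and $d_1=Q$. If $n>0$, we split off the first factor of \eqref{eq:normal}, leaving a shorter quadratic word $Q'$. We are free to replace variables by their inverses. Say that two variables {\em cross} if their occurrences in $Q$ alternate. Below, $W_i'$ and $d'$ stand for arbitrary prefixes of $W_i$ and $d$.

{\em Case\/} 1: $Q$ is non-orientable. Write $Q\equiv W_1xW_2xW_3$ and put
$$
  Q'\equiv W_1W_2^{-1}W_3,\qquad u=W_1xW_2W_1^{-1}.
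$$
If $W_2\equiv W_2'W_2''$ then
\begin{align*}
  W_1xW_2'&=u\cdot W_1(W_2'')^{-1},\\
  W_1xW_2xW_3'&=u^2\cdot W_1W_2^{-1}W_3'.
\end{align*}
In particular, $Q=u^2Q'$.

{\em Case\/} 2: $Q$ is orientable and two variables cross. Write $Q\equiv W_1xW_2yW_3x^{-1}W_4y^{-1}W_5$ and put
$$
  Q'\equiv W_1W_4W_3W_2W_5,\qquad v=W_1x(W_1W_4W_3)^{-1},\qquad u=W_1W_4(W_1xW_2y)^{-1}.
$$
Then
\begin{align*}
  W_1xW_2'&=v\cdot W_1W_4W_3W_2',\\
  W_1xW_2yW_3'&=u^{-1}\cdot W_1W_4W_3',\\
  W_1xW_2yW_3x^{-1}W_4'&=u^{-1}v^{-1}\cdot W_1W_4',\\
  W_1xW_2yW_3x^{-1}W_4y^{-1}W_5'&=[u,v]\cdot W_1W_4W_3W_2W_5'.
\end{align*}
In particular, $Q=[u,v]\,Q'$.

{\em Case\/} 3: $Q$ is orientable and no two variables cross. Let $z$ be a variable whose two occurrences are closest together. No variable occurs between them, so $Q\equiv W_1z^{-1}dzW_2$ where $d$ is a word over $A^{\pm1}$, possibly empty. Put
$$
  Q'\equiv W_1W_2,\qquad u=zW_1^{-1}.
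$$
Then
\begin{align*}
  W_1z^{-1}d'&=u^{-1}d'\cdot 1,\\
  W_1z^{-1}dzW_2'&=u^{-1}du\cdot W_1W_2'.
\end{align*}
In particular, $Q=u^{-1}du\,Q'$.

In each case the new elements ($u$, or $u$ and $v$) have length at most $2|Q|$. The removed variables do not occur in the $W_i$, so they can be expressed through the new elements, $A$ and $\Var(Q')$, and these form a basis of $F_{A\cup\Var(Q)}$. If $Q'$ still has variables, the number of its case is at least that of $Q$. Applying the inductive hypothesis to $Q'$, we therefore get \eqref{eq:normal}, with the factors in the stated order, and (i).

Every word to the right of a dot above is a prefix of $Q'$, and so is every prefix of $W_1$. Thus each prefix of $Q$ equals $H\cdot P$, where $P$ is a prefix of $Q'$ and $H$ is a word in the new elements and $A$, containing each new element at most twice and at most $c(Q)-c(Q')$ letters from $A^{\pm1}$. The expression for $P$ given by induction does not involve these new elements. This proves (ii).
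\end{proof}

\section{An elimination argument for standard equations} \label{sec:elim}

In this section and the next we consider the equation
\begin{equation} \label{eq:standard}
  S_{k,g}(x_1,\dots,x_g)\,z_1^{-1}c_1z_1\dots z_m^{-1}c_mz_m=1,
\end{equation}
where $m\ge1$ and $c_j\in F_A$ are arbitrary. Put $c=\sum_j|c_j|$. Let $T=\{t_1,\dots,t_m\}$ be a set of new letters, and let $R\in F_{X\cup T}$ be the left-hand side of \eqref{eq:standard} with each $c_j$ replaced by $t_j$.

\begin{proposition} \label{prop:elim}
If \eqref{eq:standard} is solvable, then there are a word $L$ over $(X\cup T)^{\pm1}$ and a homomorphism $\be\colon F_{X\cup T}\to F_A$ such that:
\begin{enumerate}
\item each $t_j$ occurs in $L$ exactly once, with exponent $\pm1$, and each variable of $L$ occurs exactly twice;
\item $L$ is conjugate to $R^\phi$ for some endomorphism $\phi$ of $F_{X\cup T}$ which fixes $T$;
\item $L^\be=1$, $t_j^\be=c_j$ for all $j$, and $x^\be\in A^{\pm1}$ for every variable $x$ of $L$;
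\item $L$ contains at most $c$ occurrences of variables.
\end{enumerate}
\end{proposition}

\begin{proof}
Given a solution $\al$, replace each variable $x$ of $R$ by a product of $|x^\al|$ new variables, and let $\be$ send these to the successive letters of $x^\al$. This gives a pair $(L,\be)$ with (i)--(iii). Among all such pairs choose one in which $L$ has the fewest variables, and suppose that (iv) fails.

Write out $L^\be$ without cancelling. The resulting word reduces to the empty word. Fix a way of reducing it, and pair the letters which cancel each other. Only $c$ letters come from the $t_j$, so two letters coming from variables are paired, and the subword between them is trivial in $F_A$. Hence, after a cyclic shift,
$$
  L\equiv pBqC,\qquad p,q\in X^{\pm1},\qquad (pq)^\be=B^\be=C^\be=1 .
$$
Note that $q\ne p$, because $p^\be$ and $q^\be$ are mutually inverse letters.

{\em Case\/} 1: $q=p^{-1}$. The substitution $p\mapsto1$ takes $L$ to the word $L'\equiv BC$.

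{\em Case\/} 2: $p$ and $q$ are occurrences of different variables. If the other occurrence of $p^{\pm1}$ lies in $C$, put $U\equiv Bq$ and $V\equiv C$. If it lies in $B$, put $U\equiv qC$ and $V\equiv B$. Up to a cyclic shift, $L$ is $pUV$ or $UpV$, and $U$ does not contain $p^{\pm1}$. So the substitution $p\mapsto U^{-1}$ takes $L$ to a conjugate of the word $L'$ obtained from $V$ by replacing its one occurrence of $p^{\pm1}$ with $U^{\mp1}$. Since $p^\be=(U^{-1})^\be$, we have $(L')^\be=V^\be=1$.

In both cases $L'$ consists, up to order and exponents, of the letters of $L$ other than $p^{\pm1}$, and the substitution fixes $T$. Thus $(L',\be)$ satisfies (i)--(iii) and has fewer variables, a contradiction.
\end{proof}

\section{Bounding solutions} \label{sec:bound}

We first bound the solutions of \eqref{eq:standard} and then deduce Theorem \ref{thm:main}.

\begin{proposition} \label{prop:standard}
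Suppose that \eqref{eq:standard} is solvable. Let $1\le l\le m$ and $n=g+m-1$. Then there is a solution with $z_l=1$ in which all values have length at most $2c$ if $k=0$, and at most $12nc$ if $k>0$.
\end{proposition}

\begin{proof}
Take $L$ and $\be$ from Proposition \ref{prop:elim}, and let $\ep_j$ be the exponent of $t_j$ in $L$. If $k=0$, every variable has exponent sum zero in $R$, so $t_j$ has exponent sum $1$ in $R^\phi$, and all $\ep_j=1$. If $k>0$, we arrange that $\ep_l=1$ by inverting $L$ if necessary. After a cyclic shift, $L$ begins with $t_l$. It is now conjugate to $(R^\phi)^{\pm1}$.

{\em Step\/} 1: Extracting the coefficients.

Apply the identity $W_1tW_2=(W_1tW_1^{-1})\,W_1W_2$ with $t=t_1^{\ep_1},\dots,t_m^{\ep_m}$ in turn, each time to the remaining word $W_1W_2$ of the previous application. We obtain
$$
  L=(P_1t_1^{\ep_1}P_1^{-1})\dots(P_mt_m^{\ep_m}P_m^{-1})\,W .
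$$
Here $W$ is $L$ with all the $t_j$ deleted, each $P_j$ is a prefix of $L$ with some letters deleted, and $P_l$ is empty. Put $b_j=(P_j^\be)^{-1}$. By Proposition \ref{prop:elim}(iii) and (iv), $|b_j|\le2c$. Also $b_l=1$.

{\em Step\/} 2: Extracting squares and commutators.

The word $W$ is quadratic, coefficient-free and of length at most $c$. Proposition \ref{prop:cut}, applied with the empty set in place of $A$, gives $W=S_{k',g'}(u_1,\dots,u_{g'})$, where the $u_i$ are part of a basis of $F_X$ and are words of length at most $2c$ in the variables of $W$. Hence the elements $a_i=u_i^\be$ have length at most $2c$.

On the other hand, $W$ is the image of $L$ under the homomorphism which kills $T$, and $L$ is conjugate to $(R^\phi)^{\pm1}$. So $W$ is a product of $k$ squares and $(g-k)/2$ commutators in $F_X$. By Lemma \ref{lm:genus}, we can insert trivial commutators (if $k=0$) or trivial squares (if $k>0$) into $S_{k',g'}(a_1,\dots,a_{g'})$ so that, after renumbering, $g'=g$, and $k'>0$ exactly when $k>0$. A cyclic shift of the relation $L^\be=1$ now reads
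\begin{equation} \label{eq:almost}
  S_{k',g}(a_1,\dots,a_g)\,b_1^{-1}c_1^{\ep_1}b_1\dots b_m^{-1}c_m^{\ep_m}b_m=1,\qquad |a_i|,|b_j|\le2c .
\end{equation}
If $k=0$, this is the required solution.

{\em Step\/} 3: Correcting the signs when $k>0$.

Both $k$ and $k'$ are positive and have the parity of $g$. So both $S_{k,g}$ and $S_{k',g}$ consist of one square, a second square if $g$ is even, and $\lfloor(g-1)/2\rfloor$ {\em blocks} of the form $a^2b^2$ or $[a,b]$. The identities
\begin{equation} \label{eq:blocks}
  e\cdot w^{-1}ew=(ew^{-1})^2w^2,\qquad e\cdot w^{-1}e^{-1}w=[e^{-1},w]
\end{equation}
show that the blocks are exactly the products $e\cdot w^{-1}e^\de w$, and that the two kinds differ only in the sign $\de=\pm1$. For the blocks of \eqref{eq:almost} we have $e=ab$ or $e=a^{-1}$, and $w=b$. Hence $|e|\le4c$ and $|w|\le2c$.

Write \eqref{eq:almost} as $s^2G_1\dots G_r=1$, where $s=a_1$. The factors $G_i$ are, in order: $a_2^2$ if $g$ is even; the two factors $e$ and $w^{-1}e^\de w$ of each block; and the factors $b_j^{-1}c_j^{\ep_j}b_j$. To obtain a solution of \eqref{eq:standard}, it suffices to reverse some of the signs $\de$ and some of the signs $\ep_j$ with $j\ne l$, and we may change the corresponding conjugators in doing so. Move the square from the left end to the right end by the identities
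$$
  s^2G=G\,(G^{-1}sG)^2,\qquad s^2G=(sG^{-1}s^{-1})\,(sG)^2 ,
$$
using the second at the factors with a wrong sign and the first at all others. The second identity turns $w^{-1}fw$ into $(ws^{-1})^{-1}f^{-1}(ws^{-1})$, where $s$ is the current root of the moving square. At the end, return the square to the left by a cyclic shift of the relation. By \eqref{eq:blocks} we get a solution of \eqref{eq:standard}, and it has $z_l=1$.

It remains to estimate lengths. The factor $a_2^2$ has length at most $4c$, the two factors of a block have total length at most $12c$, and $|b_j^{-1}c_j^{\ep_j}b_j|\le 4c+|c_j|$. Since $b_l=1$,
$$
  \sum_i|G_i|\le6c(g-1)+4c(m-1)+c\le6c(n-1)+c .
$$
Passing $G_i$ increases $|s|$ by at most $2|G_i|$, so at all times
$$
  |s|\le2c+12c(n-1)+2c=12nc-8c .
$$
Each final conjugator therefore has length at most $12nc-6c$. The other values are $s$, $a_2$, and elements $e^{-1}$ or $ew^{-1}$ with $w$ a final conjugator. All of them have length at most $12nc$.
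\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a standard orientable or semi-standard non-orientable word $Q$, the bounds are given by Proposition \ref{prop:standard} with $l=1$.

Let $Q$ be arbitrary, with $n=n(Q)\ge1$, and write it in the form \eqref{eq:normal}. Since $A$ and the $u_i$ form a basis, the solutions of $Q=1$ correspond to the solutions with $z_m=1$ of equation \eqref{eq:standard} with coefficients $d_1,\dots,d_m$. Proposition \ref{prop:standard} with $l=m$ gives a solution $\al$ of $Q=1$ such that $|u_i^\al|\le M$ for all $i$, where $M=2c(Q)$ if $Q$ is orientable and $M=12n\,c(Q)$ otherwise.

By Proposition \ref{prop:cut}(ii), we have $|P^\al|\le2nM+c(Q)$ for every prefix $P$ of $Q$. Each variable $x$ of $Q$ satisfies $x^{\pm1}=P_1^{-1}P_2$ for two consecutive prefixes $P_1$ and $P_2$. Hence
$$
  |x^\al|\le4nM+2c(Q).
$$
This is at most $10\,n\,c(Q)$ in the orientable case and at most $50\,n^2c(Q)$ in the non-orientable case.
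\end{proof}

\begin{thebibliography}{99}

\bibitem{BIF}
L.~Bartholdi, S.~O.~Ivanov and D.~Fialkovski, {\em On commutator length in free groups}, Groups Geom. Dyn. {\bf 18} (2024), 191--202.

\bibitem{Br}
H.~R.~Brahana, {\em Systems of circuits on two-dimensional manifolds}, Ann. of Math. (2) {\bf 23} (1921), 144--168.

\bibitem{CE}
L.~P.~Comerford and C.~C.~Edmunds, {\em Quadratic equations over free groups and free products}, J. Algebra {\bf 68} (1981), 276--297.

\bibitem{Cu}
M.~Culler, {\em Using surfaces to solve equations in free groups}, Topology {\bf 20} (1981), 133--145.

\bibitem{KLMT}
O.~Kharlampovich, I.~G.~Lysenok, A.~G.~Myasnikov and N.~W.~M.~Touikan, {\em The solvability problem for quadratic equations over free groups is NP-complete}, Theory Comput. Syst. {\bf 47} (2010), 250--258.

\bibitem{KMTV}
O.~Kharlampovich, A.~Mohajeri, A.~Taam and A.~Vdovina, {\em Quadratic equations in hyperbolic groups are NP-complete}, Trans. Amer. Math. Soc. {\bf 369} (2017), 6207--6238.

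\bibitem{KV}
O.~Kharlampovich and A.~Vdovina, {\em Linear estimates for solutions of quadratic equations in free groups}, Internat. J. Algebra Comput. {\bf 22} (2012); arXiv:1107.2843.

\bibitem{LPVV}
F.~Lazarus, M.~Pocchiola, G.~Vegter and A.~Verroust, {\em Computing a canonical polygonal schema of an orientable triangulated surface}, Proc. 17th Annual Symposium on Computational Geometry, ACM, 2001, 80--89.

\bibitem{LM}
I.~G.~Lysenok and A.~G.~Myasnikov, {\em A polynomial bound on solutions of quadratic equations in free groups}, Proc. Steklov Inst. Math. {\bf 274} (2011), 136--173. Statement numbers refer to arXiv:1107.1707.

\bibitem{MKS}
W.~Magnus, A.~Karrass and D.~Solitar, {\em Combinatorial group theory}, Interscience, New York, 1966.

\bibitem{Ol}
A.~Yu.~Ol'shanskii, {\em Diagrams of homomorphisms of surface groups}, Sibirsk. Mat. Zh. {\bf 30} (1989), no.~6, 150--171.

\bibitem{Wi}
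M.~J.~Wicks, {\em Commutators in free products}, J. London Math. Soc. {\bf 37} (1962), 433--444.

\end{thebibliography}

\end{document}
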